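\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
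\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{Div}
\newcommand{\step}[1]{\par\smallskip\textbf{#1. }}

\title[Rayleigh pulses to all orders]{Geometric optics to all orders for Rayleigh pulses in $d$-dimensional nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weakly nonlinear geometric optics for Rayleigh waves was justified by Coulombel and Williams for pulses in two dimensions, to leading order, and by Wheeler and Williams for wavetrains in all dimensions, to all orders. We treat pulses in every dimension $d\ge2$, for hyperelastic materials that need not be isotropic. The exact solution exists for small wavelength on every compact subinterval of the lifespan of the amplitude equation, and the leading term approximates its gradient at the optimal rate. The same holds for quasi-periodic data, with no small divisor condition. For rapidly decreasing pulses we prove a complete asymptotic expansion in powers of the wavelength and of its logarithm. We compute the first logarithmic term, which shows that an expansion in powers alone is false for pulses.
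\end{abstract}

\maketitle
\tableofcontents

\part{General introduction and main results}

Two-scale approximations to Rayleigh waves in nonlinear elasticity go back to Lardner \cite{La}. The nonlocal amplitude equation that governs their leading term is studied in \cite{Hu,BC,CW}. There are two earlier results comparing these approximations with exact solutions. Coulombel and Williams \cite{CW} justified the leading term for pulses in isotropic materials when $d=2$. Wheeler and Williams \cite[Theorem 0.1]{WW} justified an expansion to all orders for wavetrains in the Saint Venant-Kirchhoff (SVK) model when $d\ge2$. Both works leave open the case of pulses in dimension $d\ge3$. The Kreiss symmetrizers needed in \cite{CW} are not available there, and the high-order approximate solutions needed in \cite{WW} were thought not to exist for pulses \cite[Remark 0.2]{WW}. In this paper we construct such approximate solutions and use them to describe the exact solution to all orders.

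Let $W\in C^\infty(\R^{d\times d})$ be a stored energy with $W'(0)=0$. Write $x=(x',x_d)$ and $\bn=(0,\dots,0,-1)$. The displacement $u(t,x)\in\R^d$ solves the traction problem
\begin{equation}\label{ibvp}
\begin{aligned}
&\partial_t^2u-\Div W'(\nabla u)=0&&\text{in }x_d>0,\\
&W'(\nabla u)\bn=\eps^2G\big(t,x',\omega\varphi/\eps\big)&&\text{on }x_d=0,\\
&u=0&&\text{in }t\le0.
\end{aligned}
\end{equation}
Here $\varphi=\beta\cdot(t,x')$, and $G(t,x',\theta)\in H^\infty(\R^d\times\Theta)$ vanishes for $t<0$. We allow three kinds of data:
\begin{itemize}
\item \emph{pulses}: $\Theta=\R$ and $\omega=1$;
\item \emph{wavetrains}: $\Theta=\bT$ and $\omega=1$;
\item \emph{quasi-periodic waves}: $\Theta=\bT^m$, and $\omega\in\R^m$ has rationally independent entries.
\end{itemize}
A pulse is \emph{rapidly decreasing} if $\theta^jG\in H^\infty$ for every $j$. We write $\partial_\theta$ for $\omega\cdot\nabla_\theta$, and $ik$ for its symbol. For a profile $U(t,x',\theta,Y)$ we set
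\[
[U]^\eps(t,x)=U(t,x',\omega\varphi/\eps,x_d/\eps).
\]

Let $A=W''(0)$, with $d\times d$ blocks $A_{ij}$. For $\xi\in\R^{d-1}$ and $w,\phi\in H^1(\R_+;\mathbb C^d)$ put
\[
\nabla_\xi w=(i\xi_1w,\dots,i\xi_{d-1}w,w'),\qquad h_\xi(w,\phi)=(A\nabla_\xi w,\nabla_\xi\phi)_{L^2(\R_+)}.
\]
The following assumption is in force throughout.

\begin{assumption}\label{ass}
(a) There is $c_0>0$ such that $h_\xi(w,w)\ge c_0\|\nabla_\xi w\|^2$ for all $\xi,w$ (Korn's inequality). We denote by $H(\xi)$ the self-adjoint operator defined by $h_\xi$.

(b) The frequency $\beta=(-c,\eta)$, with $c>0$ and $\eta\neq0$, is elliptic: the matrix $\sum\nu_i\nu_jA_{ij}-c^2I$ is positive definite for every real $\nu=(\eta,\nu_d)$.

(c) The number $c^2$ is a simple eigenvalue of $H(\eta)$.
\end{assumption}

\begin{remark}\label{iso}
The assumption holds at a Rayleigh frequency for every isotropic material with Lam\'e constants $\mu>0$, $\lambda+\mu>0$, and in particular for SVK. Indeed, after a rotation $h_\xi$ splits into a coercive plane strain form and $d-2$ scalar Neumann forms. The spectrum of $H(\eta)$ below $\mu|\eta|^2$ consists of one simple eigenvalue, given by Rayleigh's equation. In this case $c^2$ is the bottom of the spectrum.
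\end{remark}

The leading profile $U_2$ is determined by the solution $\alpha$ of the usual amplitude equation
\begin{equation}\label{amp}
2c(\partial_t+v\cdot\nabla_{x'})\alpha=\cH\big(\cB(\alpha,\alpha)-\Gamma G\big),\qquad\alpha=0\text{ in }t\le0,
\end{equation}
whose terms are defined in section \ref{sec:lead}. The vector $v$ is the group velocity, and it satisfies $v\cdot\eta=c$. Let $T^*\in(0,\infty]$ be the lifespan of the $H^\infty$ solution of \eqref{amp}. We fix \emph{any} $T\in(0,T^*)$ and set
\[
\Omega=(-\infty,T]\times\overline{\R^d_+},\qquad E^s=\bigcap_{i\le s}C^i\big((-\infty,T];H^{s-i}(\R^d_+)\big).
\]

\begin{theorem}\label{thm1}
Let $d\ge2$, and let $G$ be of any of the three kinds. For $\eps$ small enough, \eqref{ibvp} has a unique solution $u^\eps\in E^{[d/2]+8}$, and
\begin{equation}\label{grad}
\big|\nabla_{t,x}u^\eps-\eps[(\beta\partial_\theta,\partial_Y)U_2]^\eps\big|_{L^\infty(\Omega)}\le C\eps^2.
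\end{equation}
Moreover
\begin{equation}\label{disp}
\big|u^\eps-\eps^2[U_2]^\eps\big|_{L^\infty(\Omega)}=
\begin{cases}
O(\eps^{5/2})&\text{for pulses},\\
O(\eps^3|\log\eps|)&\text{for rapidly decreasing pulses},\\
o(\eps^2)&\text{if $\Theta$ is a torus and $G$ has mean zero}.
\end{cases}
\end{equation}
\end{theorem}

For the complete expansion let $X=(\varphi,x_d)$. Fix $\chi\in C_c^\infty(\R^2)$ with $\chi=1$ for $|X|\le1$ and $\chi=0$ for $|X|\ge2$.

\begin{theorem}\label{thm2}
Let $d\ge2$.

(a) Let $G$ be a rapidly decreasing pulse. There are integers $l_j$ and profiles $\underline U_{jl}(t,x)$, $U^*_{jl}(t,x',\theta,Y)$, independent of $\eps$, such that for every $p\ge2$
\begin{equation}\label{exp}
\Big|u^\eps-\sum_{j=2}^p\sum_{l=0}^{l_j}\eps^j(\log\eps)^l\big(\underline U_{jl}+\chi(X)[U^*_{jl}]^\eps\big)\Big|_{L^\infty(\Omega)}=o(\eps^p).
\end{equation}
The profiles are continuous, $\underline U_{jl}$ is bounded, and $U^*_{jl}$ is bounded by a power of $\log(2+|\theta|+Y)$ times a constant. The term with $j=2$ is $\eps^2\chi(X)[U_2]^\eps$.

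(b) Let $G$ be a wavetrain. There are $\underline U_j(t,x)\in H^\infty(\Omega)$ and smooth profiles $U_j^*$, exponentially decreasing in $Y$, such that for every $p\ge2$
\[
\Big|u^\eps-\sum_{j=2}^p\eps^j\big(\underline U_j+[U_j^*]^\eps\big)\Big|_{L^\infty(\Omega)}=o(\eps^p).
\]
\end{theorem}

Part (b) extends the expansion of \cite{WW} from SVK to all materials satisfying Assumption \ref{ass}. Part (a) is its counterpart for pulses. The last theorem shows that the logarithms cannot be removed.

\begin{theorem}\label{thm3}
Suppose that $c^2$ is the bottom of the spectrum of $H(\eta)$, as it is for isotropic materials. There is a positive definite matrix $M$, depending only on $A$ and $\beta$, with the following property. If $G$ is a rapidly decreasing pulse that is independent of $x'$ near the ray $\{(t,vt):0\le t\le T\}$, then for $0\le t\le T$
\begin{equation}\label{log}
u^\eps(t,vt,0)=\eps^2U_2(t,vt,0,0)+\eps^3\log(1/\eps)\,M\int_\R G(t,vt,\theta)\,d\theta+O(\eps^3).
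\end{equation}
Also, the right side of \eqref{grad} cannot in general be replaced by $o(\eps^2)$.
\end{theorem}

\begin{remark}[What changes for pulses]
The fast variables vanish on the ray in \eqref{log}. So when the integral is nonzero, no expansion in powers of $\eps$ with $\eps$-independent profiles can be accurate to $o(\eps^3)$. Thus the literal pulse analogue of \cite[Theorem 0.1]{WW} is true for $p=2$ and false for $p=3$, and the second rate in \eqref{disp} is optimal. We do not claim optimality of the first rate in \eqref{disp}, and we prove nothing about times $t\ge T^*$.
\end{remark}

\subsection{Organization of the paper}
Part \ref{p2} constructs approximate solutions of arbitrarily high order for all three kinds of data, with profiles that depend on $\eps$. The passage from approximate to exact solutions is not new. For it we use the stability theorem of \cite{WW}, which builds on \cite{SN} and on a strategy of Gu\`es \cite{Gu} that was applied to surface waves by Marcou \cite{Ma}. This gives Theorem \ref{thm1}. Part \ref{p3} determines how the profiles depend on $\eps$, and proves Theorems \ref{thm2} and \ref{thm3}. Part \ref{p4} contains the estimates for the amplitude equation.

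\part{Approximate solutions of arbitrary order}\label{p2}

\section{Introduction}

We look for $u=\eps^2[U]^\eps$. The derivatives $\eps\partial_t$ and $\eps\nabla_x$ act on profiles as
\[
D_0=\eps\partial_t-c\partial_\theta,\qquad D=(\eps\nabla_{x'}+\eta\partial_\theta,\partial_Y).
\]
Put $\bD=(D_0,D)$, and let $D_f$, $\bD_f$ be the same operators with $\eps=0$. Define
\begin{align*}
P^\eps U&=D_0^2U-D\cdot ADU=(P_0+\eps P_1+\eps^2P_2)U,\\
B^\eps U&=(ADU)\bn|_{Y=0}=(B_0+\eps B_1)U,\\
N^\eps(V)&=\eps^{-2}\big(W'(\eps V)-\eps AV\big)=Q(V,V)+O(\eps),\qquad Q=\tfrac12W'''(0).
\end{align*}
Then $u$ solves \eqref{ibvp} provided
\begin{equation}\label{sing}
P^\eps U=\eps D\cdot N^\eps(DU),\qquad B^\eps U=\eps G-\eps N^\eps(DU)\bn.
\end{equation}

The WKB method expands the inverse of $(P^\eps,B^\eps)$ in powers of $\eps/|k|$, and this fails near $k=0$. In \cite{CW}, following \cite{AR}, the low frequencies are cut off. We instead keep the exact inverse. The nonlinear term in \eqref{sing} is a stress, and we show that on stresses the inverse differs from its limit by $O(\eps)$, uniformly down to $k=0$. An iteration based on the linearized amplitude equation then gains a factor $\eps$ at each step.

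\begin{notation}
Let $E$ be the Fr\'echet algebra of functions in $H^\infty((-\infty,T]\times\R^{d-1})$ that vanish for $t<0$. Let $\cX=H^\infty(\Theta\times\R_+;E)$, and let $\cX_\infty\supset\cX$ be the space of profiles with all derivatives bounded. We use the same symbols for vector and matrix valued functions. A bound in a Fr\'echet space is meant to hold in each seminorm, with constants independent of $\eps\in(0,1/2]$.
\end{notation}

\section{The leading profile}\label{sec:lead}

We use the variational description of surface waves; compare \cite{Se,BC}. By Assumption \ref{ass}(a),(b), the matrix $A_{dd}$ is positive definite and $P_0$ is elliptic in $(\theta,Y)$. Hence the normalized eigenfunction $r$ of $H(\eta)$ is a \emph{decaying exponential polynomial}, that is, a finite combination of functions $Y^je^{ipY}$ with $\im p>0$.

For small $\kappa>0$ the form $h_\eta-(c^2+\kappa)\|\cdot\|^2$ is positive on $H_0^1$, which has finite codimension. So $c^2$ is an isolated eigenvalue. By analytic perturbation theory \cite[Chapter VII]{Ka} it continues to a simple eigenvalue $c(\xi)^2$ of $H(\xi)$ for $\xi$ near $\eta$, with analytic eigenprojection $\Pi(\xi)$. We set $v=\nabla c(\eta)$. Since $c(\xi)$ is homogeneous of degree one, $v\cdot\eta=c$.

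Let $r_k(Y)=r(kY)$ for $k>0$, $r_k=\overline{r_{-k}}$ for $k<0$, and $r_0=0$. Define
\[
\widehat{\cR\alpha}=\hat\alpha\,r_k,\qquad \cV=D_f\cR,\qquad\widehat{\Gamma G}=\hat G\cdot\overline{r_k(0)},\qquad\widehat{\cH\alpha}=-i\sgn(k)\hat\alpha.
\]
Since $\|\partial_Y^j\nabla_{k\eta}r_k\|\le C_j|k|^{j+1/2}$, the map $\cV:H^\infty(\Theta;E)\to\cX$ is continuous. So is its $L^2$ adjoint $\cV^*$, in the other direction. The objects in \eqref{amp} and Theorem \ref{thm1} are
\[
\cB(\alpha,\alpha')=\cV^*Q(\cV\alpha,\cV\alpha'),\qquad U_2=\cR\alpha,\qquad V_2=\cV\alpha.
\]

Let $\cT$ be the inverse of $2c(\partial_t+v\cdot\nabla_{x'})$ on $E$, and put
\begin{equation}\label{limops}
S^0=-\cR\cT\cH\cV^*,\qquad K^0=D_fS^0,\qquad U_G^0=-\cR\cT\cH\Gamma G,\qquad V_G^0=D_fU_G^0.
\end{equation}
The amplitude equation gives
\begin{equation}\label{fix}
U_2=U_G^0-S^0Q(V_2,V_2),\qquad V_2=V_G^0-K^0Q(V_2,V_2).
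\end{equation}
The following is proved in part \ref{p4}.

\begin{proposition}\label{wp}
(a) Equation \eqref{amp} has a unique $H^\infty$ solution up to a maximal time $T^*>0$. If $T$ is given and $G$ is replaced by $\kappa G$ with $\kappa$ small, then $T^*>T$ and $\alpha=O(\kappa)$.

(b) For $T<T^*$ the operator $I+2K^0Q(V_2,\cdot)$ has a continuous inverse $J$ on $\cX$.
\end{proposition}

\section{Uniform estimates for the linear problem}\label{sec:lin}

We extend data past $t=T$ with compact support in $t$, and take the Fourier-Laplace transform in $(t,x',\theta)$. The variable dual to $(t,x')$ is $\zeta=(\tau,\xi)$, with $\im\tau=-1$. Put
\[
\Xi=(\Xi_0,\Xi')=k\beta+\eps\zeta,\qquad\rho=\eps+|k|,\qquad\|w\|_\rho=\|w'\|+\rho\|w\|,
\]
where $\|\cdot\|$ is the norm of $L^2(\R_+)$. Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_\rho$. \emph{In this section $\lesssim$ allows a factor $C\langle\zeta\rangle^C$}. Such a factor is harmless because elements of $E$ are smooth.

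We have $\rho\lesssim|\Xi|\lesssim\rho$, since $|\Xi|\ge\eps$ and $|k\beta|\le|\Xi|+\eps|\zeta|$. We also have
\begin{equation}\label{trace}
\sup_Y|w|\le\rho^{-1/2}\|w\|_\rho.
\end{equation}
The transformed problem $P^\eps U=f$, $B^\eps U=g$ reads
\[
\mathfrak a_\Xi(w,\phi):=h_{\Xi'}(w,\phi)-\Xi_0^2(w,\phi)=\ell(\phi):=(\hat f,\phi)+\hat g\cdot\overline{\phi(0)}\qquad(\phi\in H^1).
\]

\begin{lemma}\label{res}
(a) This problem has a unique solution $w=\cG(\Xi)\ell$, and $\|\eps\cG(\Xi)\ell\|_\rho\lesssim\rho\|\ell\|_*$.

(b) For $0<\delta\le1$ and every $n$, as operators from $(H^1)^*$ to $H^1$,
\begin{equation}\label{laurent}
\Big\|\delta\,\cG(\pm\beta+\delta\zeta)-\sum_{j<n}\delta^j\cG_j^\pm(\zeta)\Big\|\lesssim\delta^n,\qquad\cG_0^\pm=\frac{\pm\Pi(\pm\eta)}{2c(\tau+v\cdot\xi)}.
\end{equation}
Each $\cG_j^\pm$ is a polynomial in $\zeta$ and $(\tau+v\cdot\xi)^{-1}$.

(c) For $|k|\ge\eps$,
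\[
\|\eps\cG(\Xi)\ell-\cG^0\ell\|_\rho\lesssim\eps\|\ell\|_*,\qquad\text{where}\quad\cG^0\ell=\frac{\sgn(k)\,\ell(r_k)}{2c(\tau+v\cdot\xi)}\,r_k.
\]
\end{lemma}

\begin{proof}
\textbf{1. }Since $\im\Xi_0=-\eps$,
\[
\im\big(\overline{\Xi_0}\,\mathfrak a_\Xi(w,w)\big)=\eps\big(h_{\Xi'}(w,w)+|\Xi_0|^2\|w\|^2\big).
\]
Korn's inequality and the Lax-Milgram lemma give (a).

\step{2}For $\Xi$ near $\beta$, the operator $\cG(\Xi)$ is the sum of $\Pi(\Xi')/(c(\Xi')^2-\Xi_0^2)$ and an analytic function. At $\Xi=\beta+\delta\zeta$ the denominator equals
\[
\delta\cdot\Big(\tau+\frac{c(\eta+\delta\xi)-c}{\delta}\Big)\cdot\big(c(\eta+\delta\xi)+c-\delta\tau\big).
\]
If $\delta\langle\zeta\rangle$ is small, the last factor is near $2c$. The middle factor has imaginary part $-1$, hence modulus at least one. Taylor's formula in $\delta$ gives \eqref{laurent} in this range. In the remaining range $1\lesssim\delta$, and \eqref{laurent} follows from (a) with $k=1$, $\eps=\delta$. The case of $-\beta$ is the same, because $H(-\xi)=\overline{H(\xi)}$.

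\step{3}For $|k|\ge\eps$ we have $\Xi=|k|(\pm\beta+\delta\zeta)$ with $\delta=\eps/|k|$. Write $w(Y)=\tilde w(|k|Y)$ and $\tilde\ell(\tilde\phi)=|k|^{-1}\ell(\phi)$. Then $w=\cG(\Xi)\ell$ means $\tilde w=\cG(\pm\beta+\delta\zeta)\tilde\ell$. The norms $\|w\|_\rho$ and $\|\ell\|_*$ are comparable to $|k|^{1/2}\|\tilde w\|_{H^1}$ and $|k|^{1/2}\|\tilde\ell\|_{(H^1)^*}$. So (c) is the case $n=1$ of (b).
\end{proof}

The operator $\cG(\Xi)$ is holomorphic in $\tau$, and the bound (a) persists for $\im\tau\le-1$. By the Paley-Wiener theorem it defines a solution operator $U=\cS^\eps(f,g)$ on functions vanishing for $t<0$, independent of the extension past $T$. By (a), \eqref{trace}, and the equation solved for $\partial_Y^2U$,
\begin{equation}\label{crude}
\cS^\eps:H^n(\Theta\times\R_+;E)\times H^n(\Theta;E)\to H^n(\Theta\times\R_+;E)\quad\text{is }O(\eps^{-2}).
\end{equation}
The operator $\cS^1$, with $\eps=1$, is defined in the same way. We are mainly concerned with
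\[
S^\eps F=\cS^\eps(-\eps D\cdot F,\eps F\bn),\qquad K^\eps=DS^\eps,\qquad U_G^\eps=\cS^\eps(0,\eps G),\qquad V_G^\eps=DU_G^\eps.
\]

\begin{proposition}\label{lin}
The following hold uniformly for $F$ in bounded subsets of $\cX$.

(a) $\bD S^\eps F$ and $\bD U_G^\eps$ are bounded in $\cX$, while $S^\eps F$ and $U^\eps_G$ are bounded in $\cX_\infty$.

(b) $\bD S^\eps F-\bD_fS^0F=O(\eps)$ in $\cX$. In particular $K^\eps F-K^0F=O(\eps)$ in $\cX$.

(c) $\bD U_G^\eps-\bD_fU_G^0$ is $O(\eps^{1/2})$ in $\cX$ and $O(\eps)$ in $\cX_\infty$.

(d) In $L^\infty$, $S^\eps F-S^0F$ is $O(\eps^{1/2})$, and it is $O(\eps|\log\eps|^{1/2})$ if $\Theta=\R$. In the three cases of \eqref{disp}, $U_G^\eps-U_G^0$ is $O(\eps^{1/2})$, $O(\eps|\log\eps|)$ and $o(1)$ respectively.
\end{proposition}

\begin{proof}
\textbf{1. }Let $w$ and $w_0$ be the transforms of $S^\eps F+U_G^\eps$ and $S^0F+U_G^0$. Then $w=\eps\cG(\Xi)\ell$ and $w_0=\cG^0\ell^0$, where
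\[
\ell(\phi)=(\hat F,\nabla_{\Xi'}\phi)+\hat G\cdot\overline{\phi(0)},
\]
and $\ell^0$ has $k\eta$ in place of $\Xi'$. With $m=\|\hat F\|+\rho^{-1/2}|\hat G|$ we have
\[
\|\ell\|_*\lesssim m,\qquad\|\ell-\ell^0\|_*\lesssim\eps\rho^{-1}m,\qquad|\ell^0(r_k)|\lesssim\rho^{1/2}m.
\]
Put $\bv=(i\Xi_0w,\nabla_{\Xi'}w)$ and $\bv_0=(-ickw_0,\nabla_{k\eta}w_0)$. Lemma \ref{res}(a), \eqref{trace}, and the formula for $w_0$ give
\begin{equation}\label{size}
\|\bv\|\lesssim\rho m,\qquad\|\partial_Y^j\bv_0\|\lesssim\rho^{j+1}m,\qquad\sup_Y(|w|+|w_0|)\lesssim\rho^{1/2}m.
\end{equation}

\step{2}We claim that for all $k$
\begin{equation}\label{diff}
\|\bv-\bv_0\|\lesssim\eps m,\qquad\sup_Y|w-w_0|\lesssim\eps\rho^{-1/2}m.
\end{equation}
If $|k|<\eps$, then $\rho<2\eps$ and this follows from \eqref{size}. If $|k|\ge\eps$, then $\cG^0$ has norm $\lesssim\rho$, so Lemma \ref{res}(c) gives
\[
\|w-w_0\|_\rho\le\|(\eps\cG-\cG^0)\ell\|_\rho+\|\cG^0(\ell-\ell^0)\|_\rho\lesssim\eps m.
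\]
Together with \eqref{trace} and $\eps\|w_0\|\lesssim\eps m$, this proves \eqref{diff}.

\step{3}Since $A_{dd}$ is invertible, the interior equations can be written
\[
\partial_Y\bv=\mathcal M(\Xi)\bv+\eps\,\mathcal C\,\widehat{D\cdot F},\qquad\partial_Y\bv_0=\mathcal M(k\beta)\bv_0,
\]
where $\mathcal M$ is linear in its argument and $\mathcal C$ is constant. Hence
\[
\partial_Y(\bv-\bv_0)=\mathcal M(\Xi)(\bv-\bv_0)+\eps\mathcal M(\zeta)\bv_0+\eps\,\mathcal C\,\widehat{D\cdot F}.
\]
Differentiating repeatedly in $Y$ and using Plancherel's theorem, we get (b) and the first half of (c). When $F=0$ the same identity gives $\|\partial_Y^j(\bv-\bv_0)\|\lesssim\eps\rho^jm$. By \eqref{trace},
\[
\sup_Y|\partial_Y^j(\bv-\bv_0)|\lesssim\eps\rho^j|\hat G|.
\]
Fourier inversion now gives the second half of (c). Part (a) follows from (b), (c) and \eqref{size}.

\step{4}For (d), integrate the bound $\sup_Y|w-w_0|\lesssim\eps\rho^{-1/2}\|\hat F\|+\eps\rho^{-1}|\hat G|$. In general use $\rho\ge\eps$ for the first term. On $\Theta=\R$ use the Cauchy-Schwarz inequality with
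\[
\int\rho^{-1}\langle k\rangle^{-2}dk=O(|\log\eps|),\qquad\int\rho^{-2}dk=O(\eps^{-1}).
\]
For rapidly decreasing $G$ use the first of these integrals and the uniform decay of $\hat G$ in $k$. On a torus use dominated convergence, noting that $k=0$ only for the mean.
\end{proof}

\section{The iteration and the proof of Theorem \ref{thm1}}

For $V\in\cX$ define
\[
\Phi(V)=V-V_G^\eps+K^\eps N^\eps(V),\qquad U(V)=U_G^\eps-S^\eps N^\eps(V),
\]
so that $DU(V)=V-\Phi(V)$. We start the iteration from
\[
V^{(1)}=V_2+V_G^\eps-V_G^0.
\]
Call a family $V=V^\eps$ \emph{admissible} if $V-V^{(1)}=O(\eps)$ in $\cX$. By Proposition \ref{lin}(c), an admissible $V$ is bounded in $\cX$, and $V-V_2=O(\eps)$ in $\cX_\infty$. Since $\cX_\infty\cdot\cX\subset\cX$, it follows that
\begin{equation}\label{NQ}
N^\eps(V)=Q(V_2,V_2)+O(\eps)\quad\text{in }\cX.
\end{equation}
By \eqref{fix} and Proposition \ref{lin}(b), $\Phi(V^{(1)})=O(\eps)$ in $\cX$.

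\begin{lemma}\label{iter}
Let $1\le\sigma\le\sigma'\le\sigma+1$. Suppose that $V$ is admissible and that, in $\cX$,
\[
\Phi(V)=O(\eps^\sigma),\qquad h=-J\Phi(V)+O(\eps^{\sigma'}).
\]
Then $V+h$ is admissible and $\Phi(V+h)=O(\eps^{\sigma'})$ in $\cX$.
\end{lemma}

\begin{proof}
We have $h=O(\eps^\sigma)$, so $N^\eps(V+h)-N^\eps(V)=2Q(V_2,h)+O(\eps^{\sigma+1})$ in $\cX$. Proposition \ref{lin}(b) gives
\[
\Phi(V+h)=\Phi(V)+h+2K^0Q(V_2,h)+O(\eps^{\sigma+1}).
\]
The first three terms on the right add up to $O(\eps^{\sigma'})$, by the definition of $J$.
\end{proof}

Taking $h=-J\Phi(V)$ repeatedly, we obtain admissible families with $\Phi(V)=O(\eps^\sigma)$ for arbitrarily large $\sigma$. Each step requires only linear elasticity with constant coefficients and one linearized amplitude equation.

We now recall the stability theorem. Write $|f(t)|_{s,\eps}=\max_{|\gamma|\le s}\|(\eps\partial_{t,x})^\gamma f(t)\|_{L^2}$, and define $\langle g(t)\rangle_{s,\eps}$ in the same way on the boundary.

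\begin{theorem}[{\cite[Theorem 4.6]{WW}}]\label{stab}
Let $n>\frac d2+2$ and $s\ge[\frac d2]+6$ be integers. Suppose that $u_a^\eps\in E^{s+2}$ vanishes for $t<0$ and that $|(\eps\partial_{t,x})^\gamma u_a^\eps|\le C\eps^2$ on $\Omega$ for $|\gamma|\le s+2$. Suppose that it satisfies \eqref{ibvp} up to interior and boundary errors $f^\eps$, $g^\eps$ with
\[
|f^\eps(t)|_{s+1,\eps}+\langle g^\eps(t)\rangle_{s+2,\eps}\le C\eps^n\qquad(t\le T).
\]
Then for small $\eps$ the problem \eqref{ibvp} has a unique solution $u^\eps\in E^{s+2}$, and $|u^\eps-u_a^\eps|_{W^{1,\infty}(\Omega)}\le C\eps^{n-\frac d2-1}$.
\end{theorem}

This theorem is proved in \cite{WW} for general boundary data. Its structural hypotheses are that the fluxes are smooth and vanish at zero, and that their linearizations at small constant gradients are symmetric and satisfy G\aa rding's inequality on $H^1(\R^d_+)$. They hold here because the flux is $W'$ and Assumption \ref{ass}(a) is stable under small perturbations of $A$.

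\begin{proposition}\label{exact}
If $V$ is admissible and $\Phi(V)=O(\eps^\sigma)$ in $\cX$ with $\sigma>\frac d2+2$, then $u^\eps$ exists on $\Omega$ for small $\eps$, and
\[
\big|u^\eps-\eps^2[U(V)]^\eps\big|_{W^{1,\infty}(\Omega)}\le C\eps^{\sigma-\frac d2-1}.
\]
\end{proposition}

\begin{proof}
Let $U=U(V)$ and $u_a^\eps=\eps^2[U]^\eps$. By \eqref{crude}, $U\in\cX$ for each $\eps$, so $u_a^\eps\in E^{s+2}$. By Proposition \ref{lin}(a), $U$ is bounded in $\cX_\infty$, which gives the required bounds on $u_a^\eps$. Put $\Sigma=N^\eps(V)-N^\eps(DU)$, which is $O(\eps^\sigma)$ in $\cX$. Comparing with \eqref{sing}, we see that the errors are
\[
f^\eps=\eps[D\cdot\Sigma]^\eps,\qquad g^\eps=-\eps^2[\Sigma\bn]^\eps|_{x_d=0}.
\]
By Sobolev embedding in $(t,\theta)$, and the trace theorem for $g^\eps$, they satisfy the hypothesis of Theorem \ref{stab} with $n=[\sigma]+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
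Apply Proposition \ref{exact} with $\sigma$ large. By \eqref{fix},
\begin{equation}\label{split}
U(V)-U_2=(U_G^\eps-U_G^0)-(S^\eps-S^0)Q(V_2,V_2)-S^\eps\big(N^\eps(V)-Q(V_2,V_2)\big).
\end{equation}
The last term is $O(\eps)$ in $L^\infty$ by \eqref{NQ}, so \eqref{disp} follows from Proposition \ref{lin}(d). The difference $\bD U(V)-\bD_fU_2$ splits in the same way. Each of its three terms is $O(\eps)$ in $\cX_\infty$ by Proposition \ref{lin}(a)--(c), and this gives \eqref{grad}.
\end{proof}

\part{Construction of the complete expansion}\label{p3}

\section{Introduction}

We now run the iteration of part \ref{p2} inside a class $\cA$ of families that have expansions in $\eps$. Until section \ref{sec:trains}, $\Theta=\R$ and $G$ is rapidly decreasing. We write $z=(\theta,Y)$, a point of the closed half-plane $\bH$, and $X=\eps z$.

The class contains \emph{inner} terms, which are functions of $z$ and may grow at infinity, and \emph{outer} terms, which are functions of $X$. Such composite expansions come from the method of matched asymptotics \cite{Il}. We must show that $\cA$ is closed under products, that it is preserved by $\cS^\eps$, and that solutions of the amplitude equations have expansions as $|z|\to\infty$.

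\section{Spaces of profiles}

\begin{definition}
For an integer $m$, let $\cP^m$ be the space of smooth maps $a:\bH\to E$ that have an asymptotic expansion
\[
a(z)\sim\sum_{i\le m}\ \sum_{l\le l_i}|z|^i(\log|z|)^la_{il}(z/|z|),\qquad|z|\to\infty,
\]
with integer exponents and smooth coefficients, which may be differentiated term by term. We call $i$ the degree of a term. The space $\cP^m(\R)$ is defined in the same way.
\end{definition}

Note that $\cP^m\cdot\cP^{m'}\subset\cP^{m+m'}$, and that $\cP^m\cap\cX=\cP^{-2}$ for $m\ge-2$.

\begin{definition}
A family $f^\eps\in\cX$ belongs to $\cA_0$ if for every $n\ge2$ it can be written, with a finite sum,
\begin{equation}\label{A0}
f^\eps(z)=\sum_{j,l\ge0}\eps^j(\log\eps)^l\big(\chi(\eps z)a_{jl}(z)+b_{jl}(\eps z)\big)+O(\eps^n)\quad\text{in }H^n(\bH;E),
\end{equation}
where $a_{jl}\in\cP^j$ and $b_{jl}\in H^n(\bH;E)$. The representation may depend on $n$. We set $\cA=\bigcup_{j\ge0}\eps^{-j}\cA_0$.
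\end{definition}

\begin{lemma}\label{conv}
Let $a\in\cP^j$ with $j\ge0$. In each of the following cases, $\eps^j(\log\eps)^l\kappa(\eps z)a(z)$ has the form \eqref{A0} with outer terms only:

(a) $\kappa\in C^{2n+2}(\bH;E)$ has compact support, and its derivatives of order less than $2n+2$ vanish at $0$;

(b) $\kappa=\chi$ and $j\ge2n+2$.

\noindent Moreover, $\cA$ is an algebra that contains $\cP^{-2}$ and is stable under differentiation.
\end{lemma}

\begin{proof}
\textbf{1. }When $z=X/\eps$, a term of degree $i$ in the expansion of $a$ becomes a combination of functions $\eps^{-i}(\log\eps)^{l'}|X|^i(\log|X|)^{l''}a_{il}(X/|X|)$.

In case (a), do this for the terms of degree $i\ge-n-1$. After multiplication by $\kappa(X)$ they belong to $H^n$. The rest of $a$ has derivatives of order $|\gamma|$ that are $O(|z|^{-n-3/2-|\gamma|})$ on $\bH\setminus\{0\}$. For $|\gamma|\le n$ we have
\[
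|\partial_z^\gamma(\kappa(\eps z))|\le C\eps^{\mu}|z|^{\mu-|\gamma|},\qquad n\le\mu\le2n+2.
\]
Take $\mu=n+\frac32$ for $|z|\ge1$ and $\mu=2n+2$ for $|z|\le1$. The product of $\kappa(\eps z)$ with the rest of $a$ is then $O(\eps^{n+3/2})$ in $C^n$. It is supported in $|z|\le C/\eps$, so it is $O(\eps^{n+1/2})$ in $H^n$.

\step{2}In case (b), convert the terms of degree $i>n$, which are of class $C^n$. The rest of $a$ is $O(\langle z\rangle^{n+1/2})$ with $n$ derivatives. Its contribution is $O(\eps^{j-n-3/2}|\log\eps|^l)$ in $H^n$, which is $O(\eps^n)$.

\step{3}To multiply two elements of $\cA_0$, use \eqref{A0} with $2n+4$ in place of $n$. Each term is bounded in $C^n$ by a power of $|\log\eps|$, so products involving a remainder are $O(\eps^n)$ in $H^n$. A product of outer terms is outer. For two inner terms, write $\chi^2=\chi+(\chi^2-\chi)$ and use (a).

For an inner term and an outer term $b$, let $b_1$ be the Taylor polynomial of $b$ of degree $2n+1$. Since $X^\gamma=\eps^{|\gamma|}z^\gamma$, the product with $b_1$ is a sum of inner terms. The product with $b-b_1$ is covered by (a), with $\kappa=\chi(b-b_1)$. Derivatives falling on $\chi$ are also covered by (a).

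\step{4}If $a\in\cP^{-2}$, convert the terms of degree $-n-1\le i\le-2$ in $(1-\chi(\eps z))a(z)$. They give outer terms in $H^n$, and the rest is $O(\eps^{n+1/2})$ in $H^n$.
\end{proof}

The next lemma puts the expansion in a form that does not depend on $n$.

\begin{lemma}\label{normal}
Let $f^\eps\in\cA$ be $O(\eps^{q-1/2})$ in $L^\infty$, where $q$ is an integer. There are unique continuous $a_{jl},b_{jl}:\bH\to E$, finitely many nonzero for each $j$, such that $a_{jl}$ grows at most like a power of $\log|z|$, $|b_{jl}(X)|\le C\min(1,|X|^{3/4})$, and for every $p\ge q$
\begin{equation}\label{nf}
f^\eps=\sum_{j=q}^p\sum_l\eps^j(\log\eps)^l\big(\chi(\eps z)a_{jl}(z)+b_{jl}(\eps z)\big)+O(\eps^{p+2/3})\quad\text{in }L^\infty(\bH;E).
\end{equation}
The lowest profiles $a_{ql}$ belong to $\cP^0$, and
\begin{equation}\label{lead}
f^\eps=\eps^q\sum_l(\log\eps)^la_{ql}(z)+O\big(\eps^{q+2/3}\langle z\rangle^{3/4}\big).
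\end{equation}
In particular, if $f^\eps\in\cA$ converges in $\cX$ as $\eps\to0$, its limit belongs to $\cP^{-2}$.
\end{lemma}

\begin{proof}
\textbf{1. }Start from \eqref{A0} with $n$ large. Transfer the terms of degree $i\ge1$ in each inner profile to the outer profiles, as in the previous proof. Transfer $b_{jl}(0)\chi(X)$ from each outer profile to the inner ones. The new profiles have the stated bounds. Discarding the terms with $j>p$ gives \eqref{nf}, except that the sum may start below $q$.

\step{2}Suppose that a sum of this kind with lowest index $j$ is $o(\eps^j)$ in $L^\infty$. Fixing $z$ and letting $\eps\to0$ shows that all $a_{jl}$ vanish. Then fixing $X$ shows that all $b_{jl}$ vanish. This proves that the sum starts at $j=q$, and it also proves uniqueness.

\step{3}At fixed $z$, Taylor expansion of the outer terms in \eqref{A0} gives an expansion of $f^\eps(z)$ with coefficients in $\bigcup_m\cP^m$. By \eqref{nf}, the coefficients of order $\eps^q$ are the $a_{ql}$. They have logarithmic growth, so they lie in $\cP^0$. The bound \eqref{lead} follows from \eqref{nf} with $p=q$, the bound on $b_{ql}$, and $|1-\chi(X)|\le C|X|^{7/10}$. For the last assertion take $q=0$. The limit is $a_{00}$, which lies in $\cP^0\cap\cX=\cP^{-2}$.
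\end{proof}

\section{Solvability of the linear problem with growing profiles}

We use $Z$ for a variable in the closed upper half-plane. As in Stroh's formalism \cite{St}, solutions of the fast equations will be built from holomorphic functions of $\theta+pY$.

\begin{lemma}\label{tools}
Let $m\ge1$.

(a) If $f\in\cP^{m-1}$, there is $w\in\cP^{m+1}$ with $P_0w=f$.

(b) If $g\in\cP^m(\R)$ is real, there is a holomorphic $\psi\in\cP^m$ with $2\re\psi=g$ on $\R$.
\end{lemma}

\begin{proof}
\textbf{1. }The scalar operator $\det P_0$ is a constant times a product of $2d$ factors $\partial_Y-p\partial_\theta$ with $p\notin\R$. The cofactor matrix of $P_0$ is homogeneous of order $2d-2$. So for (a) it suffices to solve $(\partial_Y-p\partial_\theta)w=f$ with $w\in\cP^{j+1}$ when $f\in\cP^j$, $j\ge0$, and to take real parts at the end. After a linear change of variables this is the $\bar\partial$ equation in a half-plane.

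In polar coordinates $(\varrho,\vartheta)$, the terms $\varrho^i\sum_l(\log\varrho)^lf_l(\vartheta)$ of degree $i$ are produced by $\varrho^{i+1}\sum_l(\log\varrho)^lw_l(\vartheta)$ if
\[
\sqrt{-1}\,w_l'+(i+1)w_l+(l+1)w_{l+1}=2e^{-\sqrt{-1}\,\vartheta}f_l\quad\text{on }[0,\pi].
\]
These equations can be solved by descending induction on $l$. Asymptotic summation reduces the problem to the case where $f$ is a Schwartz function. Extend it to $\R^2$ and convolve with the Cauchy kernel. Expanding the kernel at infinity shows that the result is in $\cP^{-1}$.

\step{2}For (b), let $q_+$ and $q_-$ be real polynomials. There is a complex polynomial $q$ with $\re q(s)=q_+(s)$ and $\re q(s+i\pi)=q_-(s)$ for real $s$. Indeed, the map $h\mapsto\im h(s+i\pi)=\sin(\pi\partial_s)h$ is onto on real polynomials. So the terms of degree $j$ in $g$ at both ends of $\R$ can be matched by the real part of $(Z+i)^jq(\log(Z+i))$. Proceeding by descending degree, we get for each $n\ge1$
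\[
g=2\re\psi_n+g_n,\qquad g_n\in\cP^{-n-2}(\R),
\]
with $\psi_n\in\cP^m$ holomorphic and $\psi_{n+1}-\psi_n\in\cP^{-n-2}$.

Let $\mathcal C$ be the Cauchy integral. Then $\psi=\psi_n+\mathcal Cg_n$ is independent of $n$, and $2\re\psi=g$ on $\R$. For suitable $c_j$,
\[
\mathcal Cg_n=\sum_{j<n}c_j(Z+i)^{-j-1}+(Z+i)^{-n}\,\mathcal C\big((\theta+i)^ng_n\big).
\]
The last Cauchy integral is bounded with all derivatives, because $(\theta+i)^ng_n\in H^\infty$. Since $n$ is arbitrary, $\psi\in\cP^m$.
\end{proof}

\begin{lemma}\label{formal}
Let $m\ge1$, $f\in\cP^{m-1}$ and $g\in\cP^m(\R)$. There are $w_0\in\cP^m$ and $w_1\in\cP^{m+1}$ with
\[
P_0w_0=0,\quad B_0w_0=0,\qquad P_0w_1+P_1w_0=f,\quad B_0w_1+B_1w_0=g.
\]
\end{lemma}

\begin{proof}
\textbf{1. }By Lemma \ref{tools}(a) we may assume $f=0$. Apply Lemma \ref{tools}(b) to a primitive of $g$ and multiply by $i$. This gives a holomorphic $\psi\in\cP^{m+1}$ with $g=2\re(-i\psi')$ on $\R$.

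\step{2}Let $\gamma$ be the trace at $Y=0$, and put $e_j=\cG_j^+(\zeta)\gamma^*$ for $j=0,1$. These are matrix functions of $Y$. Let $\hat P_j$, $\hat B_j$ be the transformed operators at $k=1$. By \eqref{laurent},
\begin{equation}\label{cell}
\hat P_0e_0=0,\quad\hat B_0e_0=0,\qquad\hat P_0e_1+\hat P_1e_0=0,\quad\hat B_0e_1+\hat B_1e_0=I.
\end{equation}
Both $e_j$ are square integrable and are annihilated by $(\det\hat P_0)^2$. So they are decaying exponential polynomials. Their coefficients are polynomials in $\zeta$ and $(\tau+v\cdot\xi)^{-1}$, which we regard as operators on the complexification of $E$.

\step{3}For a decaying exponential polynomial $e$, define $e[\psi]$ by linearity from the rule
\[
Y^je^{ipY}\longmapsto(-iY)^j\psi^{(j)}(\theta+pY).
\]
Since $\im p>0$, we have $e[\psi]\in\cP^{m+1}$. Differentiation gives
\[
\partial_\theta e[\psi]=(ie)[-i\psi'],\qquad\partial_Ye[\psi]=e'[-i\psi'],\qquad e[\psi]|_{Y=0}=e(0)\psi.
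\]
The operators $P_j$ and $B_j$ are real, and homogeneous of orders $2-j$ and $1-j$ in $z$. Thus \eqref{cell} shows that $w_0=2\re e_0[-i\psi']$ and $w_1=2\re e_1[\psi]$ solve the problem.
\end{proof}

\begin{proposition}\label{SA}
If $f,g\in\cA$, then $\cS^\eps(f,g|_{Y=0})\in\cA$. Consequently $S^\eps$ and $K^\eps$ preserve $\cA$, and $U_G^\eps,V_G^\eps\in\cA$. Also $V_G^0\in\cP^{-2}$ and $K^0\cP^{-2}\subset\cP^{-2}$.
\end{proposition}

\begin{proof}
\textbf{1. }We show that data in $\cA_0$ give a solution in $\eps^{-4}\cA_0$. Remainders are handled by \eqref{crude}. Outer data give outer terms, by \eqref{crude} for $\cS^1$ and the scaling identity
\begin{equation}\label{scale}
\cS^\eps\big(f(\eps\,\cdot),g(\eps\,\cdot)\big)(z)=\cS^1(\eps^{-2}f,\eps^{-1}g)(\eps z).
\end{equation}

\step{2}Put $\mathcal D^m=\cP^{m-1}\times\cP^m$, where the second component is used through its trace. For $(f,g)\in\mathcal D^m$, Lemma \ref{formal} gives
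\[
(P^\eps,B^\eps)(\eps^{-1}w_0+w_1)-(f,g)\in\eps\mathcal D^{m+1}+\eps^2\mathcal D^{m+2}.
\]
Consider inner data $\eps^j\chi(\eps z)(f,g)$ with $f,g\in\cP^j$. Iterating from $m=j+1$, we find for any $I$ a finite sum
\[
w=\sum_{i\ge0}\eps^{j+i-1}w_i,\qquad w_i\in\cP^{j+i+1},
\]
such that $(P^\eps,B^\eps)w-\eps^j(f,g)$ is a finite sum of terms in $\eps^i\mathcal D^{i+1}$ with $i\ge I$.

\step{3}The function $\eps^2\chi(\eps z)w$ is a sum of inner terms. The error in the equations for $\chi(\eps z)w$ consists of $\chi(\eps z)$ times the residual just described, and of terms where $\chi$ is differentiated. Take $I$ large and apply Lemma \ref{conv}(b) to the former and Lemma \ref{conv}(a) to the latter. The error is then $\eps^{-2}$ times a sum of outer terms and a remainder, for any prescribed $n$. It is removed by step \textbf{1}.

\step{4}The function $G$ is the trace of $e^{-Y}G\in\cP^{-2}\subset\cA$, so $U_G^\eps\in\cA$. For $F\in\cP^{-2}$, the families $K^\eps F$ and $V_G^\eps$ lie in $\cA$. They converge in $\cX$ to $K^0F$ and $V_G^0$ by Proposition \ref{lin}. Lemma \ref{normal} finishes the proof.
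\end{proof}

\section{Amplitude equations at infinity}

For $s\ge0$, let $\cW^s$ be the space of $F\in\cX$ whose restriction to $\{|z|>L\}$ is $O(L^{-s})$ in $H^n(\{|z|>L\};E)$ for every $n$, as $L\to\infty$. Sobolev embedding gives
\[
\cW^s\cdot\cW^{s'}\subset\cW^{s+s'},\qquad\cP^{-2}\subset\cW^{3/4},\qquad\bigcap_s(\cP^{-2}+\cW^s)=\cP^{-2}.
\]
By \eqref{limops}, $K^0$ is $\cT$ composed with an operator in $z$ whose kernel is
\[
\mathsf k(z,z')=\re\frac i\pi\int_0^\infty k^2e^{ik(\theta-\theta')}\,e(kY)\otimes\overline{e(kY')}\,dk,\qquad e=\nabla_\eta r.
\]
This is a finite combination of the functions $Y^jY'^{j'}(\theta-\theta'+pY-\bar p'Y')^{-3-j-j'}$, with $\im p,\im p'>0$, and of their conjugates. So $\mathsf k$ is homogeneous of degree $-3$, and it is smooth where $z\ne0$ and $|z'|\le|z|/2$. We also note that $K^0$ maps $H^{n+1}(\bH;E)$ to $H^n(\bH;E)$, with no loss of derivatives in $(t,x')$.

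\begin{lemma}\label{tail}
If $s>0$ is not an integer, then $K^0\cW^s\subset\cP^{-2}+\cW^s$.
\end{lemma}

\begin{proof}
Let $F\in\cW^s$ and $q=[s]$. The moments $\int z^\gamma F\,dz$ with $|\gamma|<q$ converge. Subtract a smooth compactly supported function with the same moments. Its image under $K^0$ is in $\cP^{-2}$, so we may assume that these moments vanish.

Write $F=F_L+(F-F_L)$ with $F_L=\chi(z/L)F$. Then $K^0(F-F_L)=O(L^{-s})$ in $\cX$. Summing over dyadic annuli gives
\[
\Big|\int z^\gamma F_L\,dz\Big|\le CL^{|\gamma|+1-s}\quad(|\gamma|<q),\qquad\int|z|^q|F_L|\,dz\le CL^{q+1-s}.
\]
For $|z|\ge4L$, expand $\mathsf k(z,z')$ in $z'$ with a remainder of order $q$. We find that $K^0F_L$ and its derivatives are $O(L^{1-s}|z|^{-3})$. This is $O(L^{-1-s})$ in $L^2(|z|>4L)$.
\end{proof}

\begin{proposition}\label{phg}
We have $V_2\in\cP^{-2}$ and $JK^0\cP^{-2}\subset\cP^{-2}$.
\end{proposition}

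\begin{proof}
\textbf{1. }We first obtain some decay, by a tail argument of the kind used for solitary waves in \cite{BL}. Fix an integer $\nu>d/2$, and let $m(L)$ be the norm of $V_2$ in $L^2(\{|z|>L\};H^\nu_{t,x'})$. Then $m(L)\to0$.

In \eqref{fix}, split $Q(V_2,V_2)\in L^1(\bH;E)$ with the cutoff $\chi(z/L)$. The near part contributes $O(L^{-2})$ to $m(4L)$, by the bound on $\mathsf k$. The far part contributes at most a constant times the square of the norm of $V_2$ in $H^2(\{|z|>L\};H^\nu_{t,x'})$. This is $O(m(L)^{3/2})$, by interpolation between $L^2$ and $H^8$. Since $V_G^0\in\cW^{3/4}$, for large $L$ we get
\[
m(4L)\le CL^{-3/4}+Cm(L)^{3/2}\le CL^{-3/4}+\tfrac14m(L).
\]
Hence $m(L)=O(L^{-3/4})$. As $\nu$ is arbitrary, interpolation gives $V_2\in\cW^{1/2}$.

\step{2}Suppose that $V_2\in\cP^{-2}+\cW^s$ with $s\ge\frac12$. Then $Q(V_2,V_2)\in\cP^{-2}+\cW^{s+1/2}$. By \eqref{fix}, Proposition \ref{SA} and Lemma \ref{tail}, $V_2\in\cP^{-2}+\cW^{s+1/4}$. By induction $V_2\in\cP^{-2}$.

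\step{3}If $a\in\cP^{-2}$, then $h=JK^0a$ lies in $\cX=\cW^0$ and satisfies $h=K^0a-2K^0Q(V_2,h)$. Since $V_2\in\cP^{-2}\subset\cW^{3/4}$, the induction of step \textbf{2} applies starting from $s=0$.
\end{proof}

\section{Final steps for pulses}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
\textbf{1. }We construct admissible families $V^{(q)}\in\cA$, $q\ge1$, such that in $\cX$
\[
\Phi(V^{(q)})=O(\eps^{\sigma_q}),\qquad V^{(q+1)}-V^{(q)}=O(\eps^{\sigma_q}),\qquad\sigma_q=\max(1,q-\tfrac12).
\]
The family $V^{(1)}$ lies in $\cA$ by Propositions \ref{SA} and \ref{phg}. Suppose that $V^{(q)}$ is known. Replacing $N^\eps$ by a Taylor polynomial in $\eps$, and using Lemma \ref{conv} and Proposition \ref{SA}, we get
\[
\Phi(V^{(q)})=\Psi+O(\eps^{q+1})\quad\text{in }\cX,\qquad\Psi\in\cA.
\]

\step{2}Apply \eqref{lead} to $\Psi$, and call the leading profiles $a_l\in\cP^0$. Since $V_2\in\cP^{-2}$, the function $\langle z\rangle^{3/4}V_2$ is square integrable. Therefore
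\[
Q(V_2,\Psi)-\eps^q\sum_l(\log\eps)^lQ(V_2,a_l)=O(\eps^{q+2/3})\quad\text{in }L^2(\bH;E).
\]
The left side is $O(\eps^{q-1/2})$ in $\cX$. By interpolation it is $O(\eps^{q+1/2})$ in $\cX$. Set
\[
h=-\Psi+2\eps^q\sum_l(\log\eps)^lJK^0Q(V_2,a_l).
\]
Since $Q(V_2,a_l)\in\cP^{-2}$, Proposition \ref{phg} gives $h\in\cA$. The identity $J=I-2JK^0Q(V_2,\cdot)$ shows that $h=-J\Phi(V^{(q)})+O(\eps^{q+1/2})$ in $\cX$. By Lemma \ref{iter} we may take $V^{(q+1)}=V^{(q)}+h$.

\step{3}Truncating $N^\eps$ again, we see that $U(V^{(q)})$ differs from an element of $\cA$ by $O(\eps^q)$ in $\cX_\infty$. That element is bounded, so it has an expansion \eqref{nf} starting at $j=0$. By Proposition \ref{lin}(a),
\[
U(V^{(q+1)})-U(V^{(q)})=O(\eps^{q-1/2})\quad\text{in }L^\infty.
\]
So each profile $a_{jl}$, $b_{jl}$ is independent of $q$ once $q>j$. Put
\[
U^*_{j+2,l}=a_{jl},\qquad\underline U_{j+2,l}(t,x)=b_{jl}(t,x',\varphi,x_d).
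\]
Proposition \ref{exact} with $q$ large gives \eqref{exp}.

Finally, $U(V^{(q)})\to U_2$ uniformly by \eqref{split}, and $U_2\to0$ as $|z|\to\infty$ by the Riemann-Lebesgue lemma. Fixing $z$, and then $X$, shows that $a_{00}=U_2$ and that the other profiles with $j=0$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{1. }We have $\varphi=0$ on the ray, so we evaluate \eqref{split} at $z=0$. Its last two terms are $O(\eps|\log\eps|^{1/2})$. In the first term, frequencies $|k|<\eps$ contribute $O(\eps)$, by \eqref{size}. For $\pm k\ge\eps$ and $\delta=\eps/|k|$, step \textbf{3} of the proof of Lemma \ref{res} shows that the transform of $U_G^\eps-U_G^0$ at $Y=0$ is
\[
\big(\delta\,\gamma\cG_1^\pm(\zeta)\gamma^*+O(\delta^2\langle\zeta\rangle^C)\big)\hat G.
\]
Now $\int_{|k|\ge\eps}\delta^2dk=2\eps$, and $\hat G$ is smooth and rapidly decreasing in $k$. Integrating in $k$ gives
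\begin{equation}\label{logcoef}
(U_G^\eps-U_G^0)|_{z=0}=\frac{\eps\log(1/\eps)}{2\pi}\,\gamma(\cG_1^++\cG_1^-)\gamma^*\int_\R G\,d\theta+O(\eps).
\end{equation}

\step{2}The operator in \eqref{logcoef} is a polynomial in $\partial_{t,x'}$ and $\cT$, and $\cT$ integrates along lines parallel to the ray. Since $G$ is independent of $x'$ near the ray, only the symbol at $\xi=0$ contributes there. With $\Pi=\Pi(\eta)$, expansion of $(H(\eta)-(c-\delta\tau)^2)^{-1}$ gives
\[
\cG_1^+(\tau,0)=\frac{\Pi}{4c^2}+\big(H(\eta)-c^2\big)^{-1}(I-\Pi),\qquad\cG_1^-(\tau,0)=\overline{\cG_1^+(\tau,0)}.
\]
As $c^2$ is the bottom of the spectrum, $\cG_1^+(\tau,0)$ is positive definite on $(H^1)^*$. The map $\gamma^*$ is injective. Hence
\[
M=\frac1\pi\re\big(\gamma\cG_1^+(\tau,0)\gamma^*\big)
\]
is positive definite. This proves \eqref{log} with remainder $O(\eps^3|\log\eps|^{1/2})$. By Theorem \ref{thm2}(a), the remainder is $\eps^3$ times a polynomial in $\log\eps$, up to $o(\eps^3)$. That polynomial must be constant, so the remainder is $O(\eps^3)$.

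\step{3}Suppose that \eqref{grad} holds with $o(\eps^2)$. We have $(AV_2)\bn=0$ at $Y=0$. So the boundary condition in \eqref{ibvp} forces $G=Q(V_2,V_2)\bn$ at $(t,vt,0,0)$ for $0\le t\le T$. Choose $G$ nonzero at one such point and replace it by $\kappa G$. By Proposition \ref{wp}(a) the right side is $O(\kappa^2)$, so the identity fails for small $\kappa$.
\end{proof}

\section{Wavetrains}\label{sec:trains}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
\textbf{1. }Let $\Theta=\bT$, and let $\cP$ be the space of $a$ such that $e^{\kappa Y}a\in\cX$ for some $\kappa>0$. Redefine $\cA$ as the class of families having an asymptotic expansion in $\cX$ of the form
\[
\sum_{j\ge j_0}\eps^j\big(a_j(t,x',\theta,Y)+b_j(t,x',\eps Y)\big),\qquad a_j\in\cP,\quad b_j\in H^\infty(\R_+;E).
\]
By Taylor's formula, a product of elements of $\cP$ and $\cA$ has an expansion with all terms in $\cP$. So $\cA$ is an algebra. Since $|k|\ge1$ when $k\ne0$, the operator $\cV$ takes values in $\cP$. Thus $V_2,V_G^0\in\cP$ and $JK^0\cX\subset\cP$. The identity $J=I-2JK^0Q(V_2,\cdot)$ gives $J\cA\subset\cA$.

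\step{2}We check that $\cS^\eps$ preserves $\cA$. Remainders are covered by \eqref{crude}. Outer data, including all boundary data independent of $\theta$, are covered by \eqref{scale}. On elements of $\cP$ independent of $\theta$, the operator $P_0=-A_{dd}\partial_Y^2$ is inverted by integrating from infinity. So for such an $f$ we can solve $P^\eps w=f$ to any order with terms in $\cP$. This leaves boundary data independent of $\theta$.

For $f\in\cP$ and $g$ of mean zero, \eqref{laurent} gives an expansion $\sum_{j\ge-1}\eps^jw_j$ of the solution in $H^1_Y$, with all tangential derivatives. Its coefficients satisfy the boundary equations at each order, and
\[
P_0w_j=\delta_{j0}f-P_1w_{j-1}-P_2w_{j-2}.
\]
On the mode $k$, this is a first-order system for $(kw_j,\partial_Yw_j)$ whose matrix is $k$ times a fixed matrix without imaginary eigenvalues. Splitting into stable and unstable subspaces gives $w_j\in\cP$ by induction. By \eqref{crude}, the expansion then holds in $\cX$.

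\step{3}Run the iteration of Lemma \ref{iter} with $h=-J\Phi(V)$, replacing $N^\eps$ by Taylor polynomials as before. The iterates lie in $\cA$, and $U(V)$ lies in $\cA$ up to an error of arbitrarily high order. Fixing $\eps Y>0$, and then $Y$, shows that the coefficients of an expansion are determined by its values in $L^\infty$. Since $U(V)$ is bounded, $j_0\ge0$. The coefficients stabilize along the iteration, and Proposition \ref{exact} completes the proof.
\end{proof}

\part{Estimates for the amplitude equation}\label{p4}

\section{Proof of Proposition \ref{wp}}

For pulses and wavetrains the estimates below are known; see \cite{Hu,CW} and the last part of \cite{WW}. We include their symmetrization argument in a form that covers all three choices of $\Theta$.

\begin{proof}
\textbf{1. }Let $\nu_j$ denote frequencies dual to $(x',\theta)$, and $k_j$ the corresponding values of $k$. The trilinear form $(\cB(\alpha_2,\alpha_3),\alpha_1)_{L^2}$ has, on $\nu_1+\nu_2+\nu_3=0$, the symmetric kernel
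\[
b(k_1,k_2,k_3)=\frac12\int_0^\infty W'''(0)\big(\nabla_{k_1\eta}r_{k_1},\nabla_{k_2\eta}r_{k_2},\nabla_{k_3\eta}r_{k_3}\big)\,dY.
\]
The exponential decay of $r$ gives $|b|\le C\min_{i\ne j}|k_ik_j|$.

For $s\ge1$ put $m_j=\langle\nu_j\rangle^{2s}\sgn(k_j)\,b$. Up to a constant, $m_1$ is the kernel of $(\cH\cB(\alpha_2,\alpha_3),\alpha_1)_{H^s}$. We claim that
\begin{equation}\label{sym}
|m_1+m_2|\le C\max(\langle\nu_1\rangle,\langle\nu_2\rangle)^{2s}\langle\nu_3\rangle^2.
\end{equation}
If $k_1$ and $k_2$ have the same sign, then $|b|\le C|k_1k_2|\le Ck_3^2$. Otherwise use $|b|\le C|k_1k_3|$ and the mean value theorem for $\langle\nu_1\rangle^{2s}-\langle\nu_2\rangle^{2s}$.

\step{2}The right side of \eqref{sym} is at most $C\langle\nu_1\rangle^s\langle\nu_2\rangle^s\langle\nu_3\rangle^{s+2}$. If $|\nu_3|$ is the smallest of the three frequencies, then \eqref{sym} and $|m_3|\le C\langle\nu_3\rangle^{2s+1}\langle\nu_1\rangle$ give
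\[
|m_1+m_2+m_3|\le C\langle\nu_1\rangle^s\langle\nu_2\rangle^s\langle\nu_3\rangle^2.
\]
Symmetrize in two, respectively three, arguments and apply Young's inequality. For an $s_0$ depending only on the dimension of $\R^{d-1}\times\Theta$, we obtain
\begin{align}
|(\cH\cB(\alpha,\alpha'),\alpha')_{H^s}|&\le C\|\alpha\|_{H^{s+s_0}}\|\alpha'\|_{H^s}^2,\label{e1}\\
|(\cH\cB(\alpha,\alpha),\alpha)_{H^s}|&\le C\|\alpha\|_{H^{s_0}}\|\alpha\|_{H^s}^2.\label{e2}
\end{align}

\step{3}These estimates also hold for Fourier truncations of the equation. Friedrichs' method and \eqref{e2} give a solution of \eqref{amp} that stays in every $H^s$ as long as its $H^{s_0}$ norm is bounded. Regularity in $t$ follows from the equation. Uniqueness follows from \eqref{e1}, and the assertion for small data follows from \eqref{e2} and Gronwall's inequality. This proves (a).

\step{4}Let $F\in\cX$. The solutions of $h+2K^0Q(V_2,h)=F$ are the functions $h=F+\cV\alpha'$, where $\alpha'$ vanishes for $t<0$ and
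\[
c(\partial_t+v\cdot\nabla_{x'})\alpha'=\cH\cB(\alpha,\alpha')+\cH\cV^*Q(V_2,F).
\]
By \eqref{e1} and Friedrichs' method, this linear equation has a unique $H^\infty$ solution up to time $T$, depending continuously on $F$. This proves (b).
\end{proof}

\end{document}
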